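\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Th}{Theorem}
\newtheorem{Cr}[Th]{Corollary}
\renewcommand{\theTh}{\Alph{Th}}
\newenvironment{enuma}{\begin{enumerate}[{\rm(a)}]}{\end{enumerate}}
\newcommand{\calf}{\mathcal F}
\newcommand{\cale}{\mathcal E}
\newcommand{\calc}{\mathcal C}
\newcommand{\call}{\mathcal L}
\newcommand{\calh}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\red}{\mathfrak{red}}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\pcom}{{}^\wedge_p}
\newcommand{\til}{\widetilde}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1: }}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
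\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}

\title[Reduction and tameness over discrete $p$-toral groups]
{Reduction and tameness of fusion systems over discrete $p$-toral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55R35. Secondary 20D20, 20F50}
\keywords{Fusion, classifying space, linear torsion group, $p$-compact group.}

\begin{document}

\begin{abstract}
We extend the reduction theorem of Andersen, Oliver and Ventura to all
saturated fusion systems over discrete $p$-toral groups, with no tameness
hypothesis. If the reduction of $\calf$ is realized by a linear torsion
group, then $\calf$ is realized by a linear torsion group $G$ for which
$\Out(G)\to\Out(BG\pcom)$ is an isomorphism. The converse holds exactly for
the primes $2$ and $3$. A variant of the reduction decides realizability at
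every prime.
\end{abstract}

\maketitle

Fix a prime $p$. A \emph{discrete $p$-toral group} is a $p$-group which
contains a discrete $p$-torus $(\Z/p^\infty)^r$, for some $r\ge0$, with
finite index. Saturated fusion systems over such groups were introduced by
Broto, Levi and Oliver \cite{BLO3}. They describe the $p$-local structure of
compact Lie groups, of $p$-compact groups, and of \emph{linear torsion
groups}: torsion subgroups of $GL_n(k)$, where $k$ is a field of
characteristic different from $p$. We call a fusion system
\emph{realizable} if it is isomorphic to the fusion system $\calf_S(G)$ of a
linear torsion group $G$ over a Sylow $p$-subgroup $S$. When $S$ is finite,
this is the same as being realizable by a finite group
\cite[Theorem A]{BLO7}.

Over finite $p$-groups, realizability is now well understood. Andersen,
Oliver and Ventura defined the \emph{reduction} $\red(\calf)$, obtained from
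$C_\calf(O_p(\calf))/Z(O_p(\calf))$ by applying $O^p(-)$ and $O^{p'}(-)$
until nothing changes. They called $\calf$ \emph{tame} if it is realized by
a finite group $G$ for which the natural homomorphism
\[ \kappa_G\colon\Out(G)\longrightarrow\Out(BG\pcom) \]
is split surjective, and proved that $\calf$ is tame whenever $\red(\calf)$
is \cite[Theorem A]{AOV}. Broto, M\o ller, Oliver and Ruiz \cite{BMOR} later
showed that every realizable fusion system over a finite $p$-group is tame,
and that $\calf$ is realizable if some realizable normal subsystem contains
all of its components. Henke and Lynd \cite{HL} refined this to a necessary
and sufficient condition on the components.

Much less is known when $S$ is infinite. In \cite{BLO7}, the fusion systems
of compact Lie groups are shown to be realizable, and realizability is
decided for simple connected $p$-compact groups and for one further family.
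We know of no earlier reduction or tameness theorem in this setting. The
finite results do not simply pass to the limit, since the groups which they
attach to an increasing sequence of finite subsystems need not be nested.

We prove here such theorems for all discrete $p$-toral groups. Call a linear
torsion group $G$ \emph{tight} if $\kappa_G$ is an isomorphism and
$Z(G)=Z(\calf_S(G))$. This is a strong form of tame realization. Besides
$\red(\calf)$, we use a slightly larger fusion system $\red^+(\calf)$, in
which the last layer of index prime to $p$ is kept (Definition
\ref{d:red}). It satisfies $O^{p'}(\red^+(\calf))\cong\red(\calf)$.

\begin{Th}\label{ThA}
Let $\calf$ be a saturated fusion system over a discrete $p$-toral group.
\begin{enuma}
\item If $\red(\calf)$ is realizable, then $\calf$ is realized by a tight
group.
\item $\calf$ is realizable if and only if $\red^+(\calf)$ is realizable.
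\item If $p\le3$, then $\calf$ is realizable if and only if $\red(\calf)$ is
realizable.
\end{enuma}
\end{Th}

By examples of Ruiz \cite{Ruiz}, the equivalence in (c) fails for each
$p\ge5$. The main ingredient in Theorem \ref{ThA} is the following.

\begin{Th}\label{ThB}
Every realizable fusion system over a discrete $p$-toral group is realized
by a tight group.
\end{Th}

When $S$ is finite, the group which we construct is finite, so this includes
a positive answer to the question raised after \cite[Definition 2.5]{AOV}.
Our main concern, however, is with infinite $S$, where $\Out(BG\pcom)$
contains the unstable Adams operations.

\begin{Cr}\label{CrC}
\begin{enuma}
\item Let $Y$ be a connected space with a finite regular covering space
whose $p$-completion is equivalent to $BN\pcom$ for a linear torsion group
$N$. Then $Y\pcom\simeq BG\pcom$ for a linear torsion group $G$.
\item The fusion system of a $p$-compact group is realizable if and only if
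that of its identity component is realizable.
\item For each compact Lie group $H$, there is a linear torsion group $G$
with $BG\pcom\simeq BH\pcom$, such that $\Out(G)\to\Out(BH\pcom)$ is an
isomorphism.
\end{enuma}
\end{Cr}

The proofs depend on the classification of finite simple groups, through the
results which we quote. The plan of lifting tameness through extensions is
that of \cite{AOV}, and the idea of exchanging the simple factors of a group
for better ones comes from \cite{BMOR}. We carry out both with fibrations of
classifying spaces. We do not extend to infinite $S$ the formulations in
\cite{BMOR,HL} in terms of components.

Section \ref{s:back} contains background material and the definition of the
reductions. Extensions are studied in Section \ref{s:ext} and simple groups
in Section \ref{s:simple}. The theorems are proven in Section
\ref{s:proofs}, and a few examples follow in Section \ref{s:ex}.

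\tableofcontents

\section{Fusion systems and linear torsion groups}\label{s:back}

\subsection{Background on fusion and linking systems}

Let $\calf$ be a saturated fusion system over a discrete $p$-toral group
$S$. Linking systems are meant in the sense of \cite[Definition 1.9]{BLO6}.
Thus their object sets are closed under $\calf$-conjugacy and overgroups,
and contain all centric radical subgroups. We write $\delta$ for the
structure functor from the transporter category of $S$. For a torsion group
$H$, $O^{p'}(H)$ is the subgroup generated by the $p$-elements. We use the
following known results.

\begin{enumerate}[\rm(F1)]
\item There are finitely many conjugacy classes of centric radical
subgroups, and the automorphisms of the fully normalized ones generate
$\calf$ \cite[3.5, 3.6]{BLO3}. The usual consequences follow as in the
finite case. The same generation statement holds in linking systems. The
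system $\calf$ is generated by $\Aut_\calf(S)$ and the groups
$O^{p'}(\Aut_\calf(P))$. A subgroup is normal in $\calf$ if and only if it
is strongly closed and lies in each centric radical subgroup. In particular,
a strongly closed subgroup of $Z(S)$ is normal, and an element with no other
$\calf$-conjugate lies in $Z(\calf)$.

\item There is a unique centric linking system $\call^c_\calf$ \cite{LL},
and the space $B\calf=|\call^c_\calf|\pcom$ determines $\calf$ up to
isomorphism \cite[Theorem 7.4]{BLO3}. An inclusion of linking systems
associated to $\calf$ induces a homotopy equivalence of nerves
(\cite{BLO6}, as corrected in \cite[\S1]{BLO6c}).

\item For $P$ discrete $p$-toral, two homomorphisms $P\to S$ induce
homotopic maps $BP\to B\calf$ if and only if they differ by a morphism in
$\calf$. Evaluation is an equivalence from the null component of
$\Map(BP,B\calf)$ to $B\calf$ \cite[Theorem 6.3]{BLO3}.

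\item Let $\Aut(\call^c_\calf)$ be the group of isotypical automorphisms
which preserve inclusions. Each of them induces a fusion preserving
automorphism of $S$, which we denote by the same letter. The group
$\Out(B\calf)$ is the quotient of $\Aut(\call^c_\calf)$ by the conjugations
by elements of $\Aut_{\call^c_\calf}(S)$. The natural map from
$BZ(\calf)\pcom$ to the identity component of the monoid $\Aut(B\calf)$ of
self equivalences is an equivalence (\cite[Theorem 7.1]{BLO3}; compare
\cite[Lemma 1.14]{AOV}).
\end{enumerate}

The first lemma adapts \cite[Lemma 1.20(d)]{AOV}.

\begin{Lem}\label{l:cap}
Let $T$ be strongly closed in $\calf$, and let $P$ be centric and radical.
Then $C_T(R)\le R$ for each $\calf$-conjugate $R$ of $P\cap T$.
\end{Lem}

\begin{proof}
After conjugating $P$, we can assume that $P_0=P\cap T$ is fully normalized.
By the extension axiom, it then suffices to treat $R=P_0$. Suppose
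$C_T(P_0)\nleq P$. Since normalizers grow in discrete $p$-toral groups, some
$x\in C_T(P_0)\smallsetminus P$ normalizes $P$. The elements of
$\Aut_\calf(P)$ which are trivial on $P_0$ and on $P/P_0$ form a normal
$p$-subgroup, and it contains $c_x$. So $c_x\in\Inn(P)$ and
$x\in PC_S(P)=P$, a contradiction.
\end{proof}

For a product $\calf=\prod\calf_i$ over $\prod S_i$, it follows that the
subgroups $P$ for which each $P\cap S_i$ is $\calf_i$-centric are the
objects of a linking system. Retracting by $P\mapsto\prod(P\cap S_i)$, we
see that the inclusion is a homotopy equivalence
\begin{equation}\label{e:prod}
\textstyle\prod|\call^c_{\calf_i}|\simeq|\call^c_\calf|.
\end{equation}

\subsection{Covering spaces and reductions}

For a linking system $\call$, we identify homomorphisms
$\pi_1|\call|\to\Gamma$ with functors $\call\to\Gamma$ which send inclusions
to $1$.

\begin{Lem}\label{l:cover}
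Let $T$ be strongly closed, and assume that $P\cap T$ is an object of $\call$
whenever $P$ is. Let $\theta\colon\pi_1|\call|\to\Gamma$ send
$\Aut_\call(T)$ onto $\Gamma$. Let $\call_0$ consist of the objects contained
in $T$ and the morphisms between them which lie in $\theta^{-1}(1)$. Then
$|\call_0|$ is equivalent to the covering space of $|\call|$ with
fundamental group $\Ker(\theta)$.
\end{Lem}

\begin{proof}
The functor $P\mapsto P\cap T$ gives a deformation retraction, so we can
discard the objects not contained in $T$. The covering space is then the
nerve of a category with objects $(P,x)$ for $x\in\Gamma$. The full
subcategory with objects $(P,1)$ is $\call_0$, and it meets every
isomorphism class by the hypothesis on $\Aut_\call(T)$.
\end{proof}

The theory of subsystems of $p$-power index and of index prime to $p$ in
\cite{BCGLO} was extended to discrete $p$-toral groups by Gonz\'alez, and by
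Gonz\'alez, Lozano and Ruiz. See \cite[\S2.1 and Appendix A]{GLR} and the
references there. These subsystems are constructed from kernels of functors
$\theta$ as above, and we need the result in the following form.

\begin{Thm}\label{t:index}
Each connected regular covering space of $|\call^c_\calf|$ whose group is a
finite $p$-group, or a finite $p'$-group, is equivalent to $|\call^c_\cale|$
for a saturated subsystem $\cale$ of $p$-power index, or of index prime to
$p$, respectively. There is a largest covering of each kind. These two
correspond to the smallest such subsystems $O^p(\calf)$ and $O^{p'}(\calf)$.
\end{Thm}

A subsystem of $p$-power index is defined over a subgroup of finite index in
$S$, and $\Out_\calf(S)$ is finite. So the alternating application of
$O^p(-)$ and $O^{p'}(-)$ always stabilizes.

\begin{Defi}\label{d:red}
Set $\calf_0=C_\calf(O_p(\calf))/Z(O_p(\calf))$ and
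$\Pi=\pi_1|\call^c_{\calf_0}|$.
\begin{enuma}
\item $\red(\calf)$ is the stable result of applying $O^p(-)$ and
$O^{p'}(-)$ alternately to $\calf_0$. It corresponds to the covering space
with fundamental group $\Pi^\infty$, where $\Pi/\Pi^\infty$ is the largest
finite $p$-solvable quotient of $\Pi$.
\item $\red^+(\calf)$ is the fusion system which corresponds to the covering
space with fundamental group $\Pi^+$, where
$\Pi^+/\Pi^\infty=O_{p'}(\Pi/\Pi^\infty)$.
\end{enuma}
\end{Defi}

Here $\red^+(\calf)$ exists by repeated use of Theorem \ref{t:index}, and is
unique up to isomorphism by (F2). The normalizer and quotient systems used
here and below are saturated by \cite[Theorem 2.3]{BLO6} and
\cite[\S1]{BLO7}.

\begin{Lem}\label{l:Q}
Assume $Q\nsg\calf$, and set $\calf^*=N_\calf^{\Inn(Q)}(Q)$, so that
$\calf^*/Q\cong C_\calf(Q)/Z(Q)$.
\begin{enuma}
\item $|\call^c_{\calf^*}|$ is equivalent to a finite regular covering space
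of $|\call^c_\calf|$.
\item There is a fibration sequence
$BQ\to|\call^c_{\calf^*}|\to|\call^c_{\calf^*/Q}|$ with trivial outer action
on $Q$. It remains a fibration sequence after $p$-completion.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} The group $S^*=QC_S(Q)$ is strongly closed. By (F1) and Lemma
\ref{l:cap}, the subgroups $P\ge Q$ for which $P\cap S^*$ is $\calf$-centric
are the objects of a linking system $\call$. Restriction to $Q$ defines
$\theta\colon\call\to\Out_\calf(Q)$, which is onto on $\Aut_\call(S^*)$ by
the extension axiom. The category $\call_0$ of Lemma \ref{l:cover} is a
linking system associated to $\calf^*$.

\textbf{(b)} We can assume $\calf=\calf^*$. Set $\call=\call^c_\calf$, and
let $P\ge Q$ be centric and fully normalized. Since
$\Aut_\calf(Q)=\Inn(Q)$, the kernel of $\Aut_\call(P)\to\Aut(P/Q)$ is a
normal $p$-subgroup. So it lies in $\delta(N_S(P))$, and equals
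$\delta(K_P)$, where $K_P/Q=C_{S/Q}(P/Q)$. If $P$ is radical, then
$K_P\le P$, and so $P/Q$ is centric in $\calf/Q$.

Hence the subgroups $P\ge Q$ with $P/Q$ centric are the objects of a linking
system $\call'\subseteq\call$. By the description of $K_P$, the sets
$\Mor_{\call'}(P,R)/\delta(Q)$ form a centric linking system associated to
$\calf/Q$. By Quillen's Theorem B, the projection has homotopy fibre $BQ$,
and its monodromy lies in $\Out_\calf(Q)=1$. The last statement follows from
\cite[II.5.1]{BK}.
\end{proof}

A similar argument for central subgroups appears in \cite{Gon}.

\subsection{Linear torsion groups}

A linear torsion group $G$ is locally finite, and its maximal $p$-subgroups
are discrete $p$-toral and all conjugate. Subgroups and finite extensions of
$G$, and its quotients by finite normal subgroups, are again linear torsion
groups. Set
\[ X_G=BG\pcom, \]
and write $\calf(G)$ for $\calf_S(G)$ when $S$ need not be named. If $P$ is
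$p$-centric in $G$, then $C_G(P)=Z(P)\times C'_G(P)$ for a $p'$-group
$C'_G(P)$. The centric linking system $\call^c_S(G)$ has morphism sets
$N_G(P,R)/C'_G(P)$. The natural maps from the nerve of the centric
transporter category to $|\call^c_S(G)|$ and to $BG$ are mod $p$
equivalences, so $X_G\simeq B\calf(G)$. See \cite[\S8]{BLO3}. By (F2), $G$
realizes $\calf$ if and only if $X_G\simeq B\calf$.

\begin{Lem}\label{l:control}
Let $G$ be a linear torsion group with Sylow $p$-subgroup $S$. Fix
$N\nsg G$, and set $T=S\cap N$.
\begin{enuma}
\item For $S\le H\le G$, we have $\calf_S(H)=\calf_S(G)$ if and only if
$X_H\to X_G$ is an equivalence.
\item $O_p(\calf_T(N))\le O_p(\calf_S(G))$.
\item If $z\in C_S(T)$ is not $N$-conjugate to any other element of $zT$,
then $c_z$ induces the trivial class in $\Out(X_N)$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} If the fusion systems are equal, then the inclusion induces an
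isomorphism of centric linking systems. The converse follows from (F3).

\textbf{(b)} Set $R=O_p(\calf_T(N))$. By (a), $BN_N(R)\to BN$ is a mod $p$
equivalence. Also $N_G(T)\le N_G(R)$, so $G=N{\cdot}N_G(R)$. By comparing
spectral sequences over $B(G/N)$, we see that $BN_G(R)\to BG$ is a mod $p$
equivalence. Now apply (a) again.

\textbf{(c)} By (F1), $z$ is central in the fusion system of
$N\langle z\rangle$. So $\calf_T(C_N(z))=\calf_T(N)$, and
$X_{C_N(z)}\simeq X_N$ by (a). Finally, $c_z$ is the identity on $C_N(z)$.
\end{proof}

Call $G$ \emph{admissible} if it has a subgroup $G^\circ$ of finite index
which is a central product of a discrete $p$-torus and finitely many
infinite quasisimple groups of Lie type, over locally finite fields of one
characteristic different from $p$. Then $G^\circ$ is the smallest subgroup
of finite index. It is the quotient of a linear group by a finite central
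subgroup, so $G$ is a linear torsion group. Quotient groups of $G$, and its
subgroups of finite index, are admissible.

\begin{Lem}\label{l:adm}
\begin{enuma}
\item If $G$ is a linear torsion group, then $G/O_{p'}(G)$ is admissible and
realizes $\calf(G)$.
\item If $Q\nsg G$ is discrete $p$-toral and $G/Q$ is admissible, then $G$ is
admissible.
\end{enuma}
\end{Lem}

\begin{proof}
In (a), $G$ has finite centralizer dimension. By \cite[Theorem 1]{BoK},
there is a solvable subgroup $R\nsg G$ such that $G/R$ is virtually a finite
product of infinite simple groups of Lie type. These all have the
characteristic of $G$, since for each other prime $\ell$, the
$\ell$-subgroups of $G$ have bounded sectional rank. By the Lie--Kolchin
theorem, $R$ has a unipotent-by-abelian subgroup of finite index which is
normal in $G$. So the image of $R$ in $G/O_{p'}(G)$ is virtually a discrete
$p$-torus. Dividing by $O_{p'}(G)$ does not change the mod $p$ homology.

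Thus in both parts, we have a torsion group with a normal subgroup $R$ which
contains a discrete $p$-torus $A$ with finite index, and the quotient by $R$
is virtually a product as above. Torsion subgroups of
$\Aut(A)\cong GL_r(\Z_p)$ are finite. So some subgroup $H$ of finite index
centralizes $A$ and $R/A$, and maps onto that product. Then $H''$ is
perfect, and $H''\cap R$ is central in $H''$ by Gr\"un's lemma. So $H''$ is a
central product of quasisimple groups. These are quotients of the universal
versions, since the latter are unions of finite groups with trivial Schur
multiplier. Finally, $AH''$ has finite index.
\end{proof}

\section{Extensions of tight groups}\label{s:ext}

\subsection{Realizing fibrations by groups}

By (F3) and (F4), discrete $p$-toral groups are tight. For $N\nsg G$, let
$\Out(G,N)\le\Out(G)$ consist of the classes of automorphisms which leave
$N$ invariant. A \emph{self equivalence of a fibration} is a compatible pair
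of self equivalences of its total space and its base. Fibrations whose
fibre is the classifying space of a fusion system were studied in
\cite{BLO6}.

\begin{Lem}\label{l:lift}
Let $N$ be tight, and let $\Gamma$ be locally finite. Let
$X_N\to Y\to B\Gamma$ be a fibration whose monodromy $\Gamma\to\Out(X_N)$ has
finite image.
\begin{enuma}
\item $Y\to B\Gamma$ is the fibrewise $p$-completion of $BG\to B\Gamma$, for
some extension $1\to N\to G\to\Gamma\to1$. In particular,
$Y\pcom\simeq X_G$.
\item For any such extension, fibrewise completion is an isomorphism from
$\Out(G,N)$ to the group of homotopy classes of self equivalences of
$Y\to B\Gamma$.
\end{enuma}
\end{Lem}

\begin{proof}
Since $N$ is tight, the map $B\Aut(BN)\to B\Aut(X_N)$ is an isomorphism on
fundamental groups. By (F4), on universal covers it is the $p$-completion of
$K(Z(N),2)$. Its homotopy fibre is therefore $K(V,2)$, where
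$V\cong\Q_p^r$ and $r$ is the rank of the maximal torus in $Z(N)$. The kernel
of the monodromy is rationally acyclic and has finite index, so
$H^i(\Gamma;V)=0$ for $i>0$. Hence the homotopy fibre of
\[ \Map(B\Gamma,B\Aut(BN))\longrightarrow\Map(B\Gamma,B\Aut(X_N)) \]
over the classifying map of $Y$ is nonempty and simply connected. This
proves (a).

The map has the same homotopy fibre after we take homotopy orbits under
$\Aut(B\Gamma)$. The fundamental groups of the two orbit spaces are the two
groups in (b), which are thus isomorphic.
\end{proof}

We will often use this as follows. Let $N$ be normal of finite index in a
linear torsion group $G$, and let $N^*$ be tight with $X_{N^*}\simeq X_N$.
Apply (a) to the fibrewise completion of $BG\to B(G/N)$. This gives a linear
torsion group $G^*$ with $N^*\nsg G^*$, $G^*/N^*\cong G/N$ and
$\calf(G^*)\cong\calf(G)$, and with the same outer action of $G/N$ on
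$X_N$. We say that $G^*$ is obtained by \emph{replacing $N$ by $N^*$}.

\subsection{Normal subgroups of finite index}

\begin{Lem}\label{l:p'}
Let $N\nsg G$ be linear torsion groups. Let $x\in G/N$ have order prime to
$p$, and assume that some element of $x$ centralizes a $p$-centric subgroup
of $N$. Then $x$ has trivial image in $\Out(X_N)$.
\end{Lem}

\begin{proof}
Let $R$ be $p$-centric in $N$, and let $g\in C_G(R)$ have order prime to
$p$. Then $c_g$ multiplies each element of $N_N(R)/C'_N(R)$ by some
$z\in Z(R)$. Since $g$ fixes $z$, the order of $z$ divides that of $g$. Thus
\begin{equation}\label{e:triv}
g\textup{ acts trivially on }N_N(R)/C'_N(R).
\end{equation}

Among the $p$-centric subgroups $R\le N$ with $C_G(R)\cap x\ne\varnothing$,
choose one for which $C_G(R)$ is minimal. This is possible since $G$ is
linear. By Zorn's lemma, we can take $R$ to be maximal among the
$p$-subgroups of $N$ with this centralizer. Choose $g\in C_G(R)\cap x$ of
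order prime to $p$.

Suppose that $R$ is not a Sylow subgroup of $N$. Then it is properly
contained in a $p$-subgroup $R'\le N_N(R)$. By \eqref{e:triv}, $g$ normalizes
$R'C'_N(R)$, so $cg$ normalizes $R'$ for some $c\in C'_N(R)$. But then
$[cg,R']\le R'\cap C'_N(R)=1$, contrary to the choice of $R$.

So $R$ is a Sylow subgroup. By \eqref{e:triv}, applied to its $p$-centric
subgroups, and by (F1), $g$ acts trivially on $\call^c_R(N)$.
\end{proof}

For the rest of this subsection, $G$ is a linear torsion group with Sylow
$p$-subgroup $S$, and $N\nsg G$ has finite index. Set
\[ T=S\cap N,\qquad \calf=\calf_S(G),\qquad \cale=\calf_T(N),\qquad
\Gamma=G/N. \]
Let $\calh$ be the set of all $P\le S$ such that $P\cap T$ is
$\cale$-centric.

\begin{Lem}\label{l:pair}
Assume that $\Gamma\to\Out(X_N)$ is injective.
\begin{enuma}
\item If $P\le T$ is $\cale$-centric, then $C_G(P)/C'_N(P)$ is a $p$-group.
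Hence the sets $N_G(P,R)/O_{p'}(C_G(P))$, for $P,R\in\calh$, form a linking
system $\call$ associated to $\calf$, and $G\to\Gamma$ induces a functor
$\theta\colon\call\to\Gamma$.
\item The covering space of $|\call|$ defined by $\theta$ is equivalent to
$|\call^c_T(N)|$. The maps $|\call|\to B\Gamma$ and $BG\to B\Gamma$ have
naturally equivalent fibrewise completions.
\end{enuma}
\end{Lem}

\begin{proof}
By Lemma \ref{l:p'}, the image of $C_G(P)$ in $\Gamma$ is a $p$-group. Since
$C_N(P)=Z(P)\times C'_N(P)$, the first claim follows. So for each
$P\in\calh$, the group $C_G(P)$ has a normal $p$-complement, and it lies in
$N$. Also, $\calh$ contains the centric radical subgroups by Lemma
\ref{l:cap}. This proves (a).

The first claim in (b) is Lemma \ref{l:cover}, since $G=N{\cdot}N_G(T)$. The
proof of that lemma also applies to the transporter category of $G$ on
$\calh$. Its nerve maps to $|\call|$ and to $BG$ over $B\Gamma$, and on
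fibres these maps are the two natural mod $p$ equivalences for $N$.
\end{proof}

The next proposition plays the role of \cite[Proposition 2.16]{AOV}.

\begin{Prop}\label{p:finite}
Assume that $N$ is tight, that $C_G(N)\le N$, and that each element of
$\Aut(\call^c_S(G))$ leaves $T$ and $\cale$ invariant. Then $G$ is tight.
\end{Prop}

\begin{proof}
The group $\Gamma$ embeds in $\Out(N)\cong\Out(X_N)$, so Lemma \ref{l:pair}
applies. Let $\call'$ be the full subcategory of $\call$ on the
$\calf$-centric objects. By (F2),
$|\call|\simeq|\call'|\simeq|\call^c_S(G)|$.

\step{Step 1}We show that $\kappa_G$ is onto. Fix
$\alpha\in\Aut(\call^c_S(G))$. It leaves $\call'$ invariant. Since
$\pi_1|\call'|=\pi_1|\call|$, the functor $\theta\circ\alpha$ on $\call'$
extends to a functor $\theta'\colon\call\to\Gamma$ which sends inclusions
to $1$. We claim that $\theta'$ is trivial on $\call^c_T(N)$.

It is trivial on $\delta(T)$, since $\alpha(T)=T$. By (F1), it remains to
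consider the class of an element $g\in N_N(P_0)$ of order prime to $p$, where
$P_0\le T$ is $\cale$-centric. After conjugating in $\call$, we can assume
that $P_0$ is fully normalized in $\calf$. Then
$C_G(P_0)=C'_N(P_0)C_S(P_0)$. So we can change $g$ modulo $C'_N(P_0)$ to an
element of order prime to $p$ which normalizes $P=P_0C_S(P_0)$, an object of
$\call'$.

Let $h\in G$ represent $\alpha([g])\in\Aut_{\call'}(\alpha(P))$. Since
$\alpha$ preserves $\cale$, the element $h$ acts on $\alpha(P_0)$ as some
element of $N$ does. So $h\in N{\cdot}C_G(\alpha(P_0))$, and
$\theta'([g])=hN$ is a $p$-element. Its order is also prime to $p$, and the
claim follows.

By Lemma \ref{l:pair}(b), $\Ker(\theta)\le\Ker(\theta')$ in $\pi_1|\call|$.
These kernels have the same finite index, so they are equal. Thus $|\alpha|$
is a self equivalence of the fibration $|\call'|\to B\Gamma$, and hence of
its fibrewise completion. By Lemma \ref{l:lift}(b), the latter is induced by
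an automorphism of $G$. So $\kappa_G$ is onto by (F4).

\step{Step 2}Assume $[\beta]\in\Ker(\kappa_G)$. By (F4), we can choose $\beta$
so that it leaves $S$ invariant and induces the identity on $\call^c_S(G)$.
Then $\beta$ acts on $\call$, and $\theta\circ\beta=\theta$ since this holds
on $\call'$. So $\beta(g)\in gN$ for $g\in N_G(T)$. Also, $\beta$ leaves
invariant the normal closure $\langle T^G\rangle\le N$, and
$G=\langle T^G\rangle N_G(T)$. Hence $\beta(N)=N$, and $\beta$ induces the
identity on $\Gamma$. It induces the identity on the fibration
$|\call'|\to B\Gamma$, so it is inner by Lemma \ref{l:lift}(b).

\step{Step 3}The group $Z(G)\le Z(N)$ is a $p$-group, so $Z(G)\le Z(\calf)$.
Conversely, each $z\in Z(\calf)$ acts trivially on $X_N$ by Lemma
\ref{l:control}(c), and hence lies in $N$. Then $z\in Z(\cale)=Z(N)$. Since
$N_G(T)$ also fixes $z$, we get $z\in Z(G)$.
\end{proof}

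\subsection{Normal $p$-subgroups}

In \cite{AOV}, a normal $p$-subgroup is handled by a sequence of central
extensions. Discrete $p$-toral groups need not be nilpotent, so we treat the
whole subgroup at once.

\begin{Prop}\label{p:normal}
Let $G$ be a linear torsion group with a normal $p$-subgroup $Q$ such that
$G=QC_G(Q)$. Assume that $\Gamma=G/Q$ is tight and $O_p(\calf(\Gamma))=1$.
Then $O_p(\calf(G))=Q$, and $G$ is tight.
\end{Prop}

\begin{proof}
The image of $O_p(\calf(G))$ is normal in $\calf(\Gamma)$, so
$O_p(\calf(G))=Q=O_p(G)$. Hence $Z(\calf(G))=Z(Q)=Z(G)$, and
$\Out(G)=\Out(G,Q)$.

By \cite[II.5.1]{BK}, $X_Q\to X_G\to X_\Gamma$ is a fibration sequence. Its
monodromy is trivial, since $\Gamma$ maps onto $\pi_1(X_\Gamma)$. Its pullback
$Y\to B\Gamma$ is the fibrewise completion of $BG\to B\Gamma$. The universal
cover of $B\Aut(X_Q)$ is $p$-complete. So the restriction map
\[ \Map(X_\Gamma,B\Aut(X_Q))\longrightarrow\Map(B\Gamma,B\Aut(X_Q)) \]
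is an equivalence on the components with trivial monodromy. Also,
$\Aut(B\Gamma)\simeq\Aut(X_\Gamma)$, since $\Gamma$ is tight and has trivial
center. Upon taking homotopy orbits, we see that $X_G\to X_\Gamma$ and
$Y\to B\Gamma$ have the same group of classes of self equivalences. By Lemma
\ref{l:lift}(b), this group is $\Out(G)$.

It remains to see that each self equivalence $f$ of $X_G$ covers a self
equivalence of $X_\Gamma$, uniquely up to contractible choice. Fusion
preserving automorphisms leave $Q$ invariant. So by (F4), the composite of
$f$ with $X_G\to X_\Gamma$ is null on $X_Q$. By (F3) and Zabrodsky's lemma
\cite[Proposition 3.5]{Dw}, $\Map(X_\Gamma,X_\Gamma)$ is equivalent to the
space of those maps $X_G\to X_\Gamma$ which are null on $X_Q$. Apply this to
$f$ and to its inverse.
\end{proof}

\section{Simple groups and their products}\label{s:simple}

\subsection{Simple groups with infinite Sylow subgroups}

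We use the classification of $p$-compact groups \cite{AGMV,AG}. Let $X$ be
the classifying space of a connected $p$-compact group, with Weyl group $W$
acting on the $\Z_p$-lattice $\Lambda$. Set $N(W)=N_{GL(\Lambda)}(W)$. Then
$X$ is determined by its root datum, and the action on the maximal torus
embeds $\Out(X)$ as a closed subgroup of $N(W)/W$. For odd $p$, a simply
connected $p$-compact group is determined by the reflection group
$(W,\Lambda\otimes\Q)$, and it is centerfree if $W$ is irreducible and is not
the Weyl group of a Lie group. Reflection groups are named as in the list of
Shephard and Todd \cite{LT}.

Let $L$ be a simple linear torsion group with infinite Sylow $p$-subgroups.
By Lemma \ref{l:adm}(a), it is of Lie type. Thus $L=\til L/Z(\til L)$, where
\[ \textstyle\til L=\bigcup_i\mathbf G^{\sigma^{n_i}}
\qquad(n_1\mid n_2\mid\cdots) \]
for a Steinberg endomorphism $\sigma$ of a simply connected simple algebraic
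group $\mathbf G$ over $\overline\F_\ell$, with $\ell\ne p$. By the order
formulas, the $p$-adic valuations of the $n_i$ are unbounded.

\begin{Prop}\label{p:pcpt}
$X_{\til L}$ is the classifying space of a simply connected $p$-compact
group. If its Weyl group $W$ has order divisible by $p$, then either this
$p$-compact group is the completion of a compact simple Lie group, or $W$ is
one of
\begin{equation}\label{e:list}
G(m,r,n)\ \ (r\le2,\ 3\le m\mid p-1,\ n\ge p),\quad
G_{12}\ \ (p=3),\quad G_{31}\ \ (p=5).
\end{equation}
If $O_p(\calf(L))=1$, then $p$ divides $|W|$, and $X_L$ is the classifying
space of the adjoint form.
\end{Prop}

\begin{proof}
Step 1 is a form of the untwisting argument of Broto and M\o ller \cite{BM},
and Step 2 adapts an argument of Friedlander and Mislin \cite{FM}.

Set $Y=X_{\mathbf G}$, with $\mathbf G$ regarded as a discrete group. By
\cite{FM}, this is the completed classifying space of the simply connected
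compact Lie group of the same type. By Friedlander's theorem
\cite[Theorem 3.1]{BMO1}, the natural maps from $X_{\mathbf G^{\sigma^n}}$ to
the homotopy fixed point spaces $Y^{h\langle\sigma^n\rangle}$ are
equivalences.

\step{Step 1}The group $\Out(Y)$ is profinite and virtually pro-$p$. So
$[\sigma]=\tau u=u\tau$, where $\tau$ has finite order $e$ prime to $p$, and
$u$ topologically generates a pro-$p$ group. Upon replacing $\sigma$ by a
suitable $\sigma^{n_i}$, we can assume that all $n_i$ are prime to $e$.

Set $\Delta=C_e\times\Z_{(p)}$, and map it to $\Out(Y)$ by means of $\tau$
and $u$. The only higher homotopy group of $B\Aut(Y)$ is $\pi_2$, a finite
$p$-group. The cohomology of $\Delta$ with such coefficients vanishes above
degree $1$. So up to equivalence, $\Delta$ acts on $Y$, extending the action
of $\sigma=(\tau,1)$.

For $n$ prime to $e$, set $\Delta_n=C_e\times n\Z\ge\langle\sigma^n\rangle$.
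Each homotopy group $M$ of $Y$ is a finitely generated $\Z_p$-module, and
splits as $M^\tau\oplus M'$. The group $\Z_{(p)}$ acts on $M'/pM'$ through a
$p$-group, while $\tau^n$ has no nonzero fixed points there. Hence
$\sigma^n-1$ is invertible on $M'$, and restriction gives
\[ H^*(\Delta_n;M)\cong H^*(n\Z;M^\tau)\cong
H^*(\langle\sigma^n\rangle;M). \]
By induction over the Postnikov tower, the restriction
$Y^{h\Delta_n}\to Y^{h\langle\sigma^n\rangle}$ is an equivalence.

Set $Y'=Y^{hC_e}$. It is the classifying space of a $p$-compact group
\cite[Theorem B]{BM}, which is simply connected since
$\pi_*(Y')=\pi_*(Y)^\tau$. We have shown that $B\til L$ is mod $p$ equivalent
to the homotopy colimit of the spaces $(Y')^{h(n_i\Z)}$.

\step{Step 2}We can assume that $Y'$ has a base point fixed by $\Z$. Each
space $(Y')^{h(n\Z)}$ fibres over $Y'$ with fibre $\Omega Y'$. Write $u$ also
for the generator of $\Z$. On fibres, the transition from $n$ to $nm$ is
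\[ x\longmapsto x\cdot u^n(x)\cdots u^{n(m-1)}(x). \]
The connected Hopf algebra $H_*(\Omega Y';\F_p)$ is finite, so $\Z_{(p)}$
acts on it through a finite $p$-group. Hence for $n=n_i$ with $i$ large, the
transition induces the $m$-th convolution power of the identity. The
identity is the sum of the convolution unit and a nilpotent element. So this
power vanishes in positive degrees when $m$ is divisible by a large power of
$p$. The homotopy colimit of the fibres is thus mod $p$ acyclic, and
$X_{\til L}\simeq Y'$.

\step{Step 3}If $\tau=1$, then $Y'=Y$. In general, $W$ is the
Lehrer--Springer subquotient which $\tau$ determines in the Weyl group of
$\mathbf G$ \cite[Theorem A.7]{GrL}. Its degrees are those of the basic
invariants fixed by $\tau$. These groups are the relative Weyl groups of the
Sylow tori, listed in \cite[\S3]{BMM}. For classical types, they are Weyl
groups or groups $G(m,r,n)$ with $r\le2$ and $m\mid p-1$. For the other
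types, the cases with $\tau\ne1$ and $p\mid|W|$ are
\[ W(G_2)\ \ ({}^3D_4,\ p=2),\qquad W(F_4)\ \ (E_6^\pm,\ p=3), \]
\[ G_{12}\ \ ({}^2F_4,\ p=3),\qquad G_{31}\ \ (E_8,\ p=5). \]
The second statement now follows from the classification.

The space $X_L$ classifies the quotient of this $p$-compact group by the
central subgroup $O_p(Z(\til L))$. If $O_p(\calf(L))=1$, this quotient is
centerfree. Also, the Sylow subgroups are then nonabelian, so $p\mid|W|$.
\end{proof}

Fix a prime $q$ as follows: $q=3$ if $p=2$, $q=2$ if $p=3$, and $q$ is a
primitive root modulo $p^2$ otherwise. Set $K=\F_q(\mu_{p^\infty})$. The
action on roots of unity identifies $\textup{Gal}(K/\F_q)$ with
$\Z_p^\times$ if $p$ is odd, and with a complement to $\{\pm1\}$ in
$\Z_2^\times$ if $p=2$. For $m\mid p-1$, let $K_m$ be the fixed field of
$\mu_m\le\Z_p^\times$. These choices are modelled on those made for finite
groups in \cite{BMO2}.

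\begin{Prop}\label{p:model}
Assume $O_p(\calf(L))=1$. Then there is a simple group $L^*$ of Lie type over
a subfield of $K$ such that $X_{L^*}\simeq X_L$, and such that $\kappa_{L^*}$
is onto with finite kernel of order prime to $p$. The inverse image
$\widehat L$ of this kernel in $\Aut(L^*)$ is tight, and realizes $\calf(L)$.
\end{Prop}

\begin{proof}
The last statement follows from the others. Indeed, $\widehat L/L^*$ is a
finite $p'$-group which acts trivially on $H_*(L^*;\F_p)$, so
$X_{\widehat L}\simeq X_{L^*}$. Also, $Z(\widehat L)=1$ and
$\Aut(\widehat L)=\Aut(L^*)$.

We use the description of $\Out(L^*)$ by diagonal, graph and field
automorphisms \cite[Theorems 30 and 36]{St}, which holds over locally finite
fields. We also use the normalizers of reflection groups
\cite[Theorem 13.1]{AGMV}. Modulo scalars, the normalizer of a Weyl group is
generated by the group and the symmetries of its Coxeter graph. For the
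groups in \eqref{e:list}, it is $G(m,1,n)$, $G_{12}$ and $G_{31}$,
respectively. To show that $\kappa_{L^*}$ is onto, it suffices to show that
$\Out(L^*)$ maps onto $N(W)/W$.

\step{Case 1}Assume that $X_L$ comes from an adjoint Lie group. Let $L^*$ be
the simple Chevalley group of the same type over $K$. For this group,
$\tau=1$ in the preceding proof, and the center of its universal version
contains the whole $p$-part of $Z(\mathbf G)$. So $X_{L^*}\simeq X_L$.

A field automorphism $\lambda$ acts on $\Lambda$ as the scalar $\lambda$. The
scalar $-1$ is a graph automorphism modulo $W$. So all scalars, and all
symmetries of the Dynkin diagram, are realized. An exceptional symmetry
$\varepsilon$ satisfies $\varepsilon^2=2$ for types $B_2$ and $F_4$, and
$\varepsilon^2=3$ for type $G_2$. A scalar multiple of it can lie in
$GL(\Lambda)$ only if $\varepsilon^2\ne p$. Since $p\mid|W|$, this leaves
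$F_4$ with $p=3$ and $G_2$ with $p=2$. By the choice of $q$, in both cases
$\varepsilon$ is induced by an automorphism of $L^*$. So $\kappa_{L^*}$ is
onto.

The diagonal outer automorphisms lie in the kernel. They form a finite
$p'$-group, since $K^\times$ is $p$-divisible. An automorphism which involves
an odd power of $\varepsilon$ exchanges two classes of reflections, and so is
not in the kernel. If $\lambda\gamma\in W$ for a scalar $\lambda$ and a
symmetry $\gamma$ of the Dynkin diagram, then $\lambda=\pm1$, and $\lambda$
determines $\gamma$. So modulo diagonal automorphisms, the kernel has order
at most $2$, and it is trivial if $p=2$.

\step{Case 2}Assume that $W$ occurs in \eqref{e:list}. Choose $L^*$ as
follows:
\[ \begin{array}{c|cccc}
W & G(m,1,n) & G(m,2,n) & G_{12} & G_{31}\\ \hline
L^* & PSL(V) & P\Omega(V) & {}^2F_4(K_2) & E_8(K_4)
\end{array} \]
Here $V=K^n$, regarded as a vector space over $K_m$. In the orthogonal case,
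it has the quadratic form $\sum_j\textup{Tr}_{K_2/K_m}(x_j\bar x_j)$, where
the bar denotes the action of $-1\in\Z_p^\times$.

In the first two cases, the maximal discrete $p$-torus is
$(\mu_{p^\infty})^n$. Its automizer is $G(m,1,n)$ in $SL(V)$ and in $O(V)$,
and is $G(m,2,n)$ in $\Omega(V)$. The last two Weyl groups were listed in
Step 3 above. So $X_{L^*}\simeq X_L$, by Proposition \ref{p:pcpt} and the
classification.

In the first two cases, the semilinear action of $\textup{Gal}(K/\F_q)$ on
$V$ realizes all scalars. Together with $O(V)$ in the second case, it thus
realizes all of $N(W)/W$. In the last two cases, a field automorphism
$\lambda$ acts on the torus as some scalar $\mu$ modulo $W$. It sends each
$p$-element $x$ to a conjugate of $x^\lambda$ in the algebraic group. By
comparing eigenvalues, we see that $\mu/\lambda$ is a root of unity. Since
$\mu_{p-1}\le W$ in these cases, $\lambda$ acts as $\lambda$ modulo $W$. So
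$\kappa_{L^*}$ is always onto.

In all four cases, the field automorphisms in $1+p\Z_p$ form a subgroup of
$\Out(L^*)$ of finite index prime to $p$, and $\kappa_{L^*}$ is injective on
it. Hence $\Ker(\kappa_{L^*})$ is a finite $p'$-group.
\end{proof}

To pass from simple to almost simple groups, we need one fact about
reflection groups.

\begin{Lem}\label{l:refl}
Let $W\nsg W'$ be finite subgroups of $GL_n(\Z_p)$. Assume that $W$ is an
irreducible reflection group, that $p\mid|W|$, and that $p\nmid|W'/W|$. Then
$N(W')\le N(W)$.
\end{Lem}

\begin{proof}
If $p=2$, then reflections have order $2$, and $W=O^{2'}(W')$. So assume that
$p$ is odd. We can replace $W'$ by the subgroup generated by its
reflections. If its reflecting hyperplanes are all conjugate, with pointwise
stabilizers of prime order, then $W=W'$. By the list of reflection groups
over $\Q_p$, three cases remain.

If $W'=G(m,r,n)$ with $m\ge2$ and $n\ge3$, then its nondiagonal reflections
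are all conjugate. So each irreducible normal reflection subgroup contains
$G(m,m,n)$. Since $W'/G(m,m,n)$ is cyclic, such a subgroup is determined by
its order.

If $W'=W(F_4)$ and $p=3$, then the proper nontrivial normal reflection
subgroups have index $6$, so $W=W'$.

If $W'=W(G_2)$ and $p=3$, then there are two proper candidates for $W$, each
of order $6$. The given lattice is the root lattice of one and the weight
lattice of the other. Their groups of coinvariants are $0$ and $\Z/3$, so they
are not conjugate in $GL_2(\Z_3)$.
\end{proof}

\subsection{Almost simple groups and products}

\begin{Defi}
A linear torsion group $M$ is \emph{basic} if it has a nonabelian simple
normal subgroup $L$ of finite index prime to $p$ with $C_M(L)=1$, its Sylow
$p$-subgroups are nontrivial, and $O_p(\calf(M))=1$.

For a fusion system $\cale$ over $T$, a subgroup $U\le T$ is
\emph{$*$-closed} if $U\cap P$ is invariant under $O^{p'}(\Aut_\cale(P))$ for
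each $P\le T$.
\end{Defi}

If $M$ is basic, then its Sylow $p$-subgroups are nonabelian, and
$O_p(\calf(L))=1$ by Lemma \ref{l:control}(b). The groups
$O^{p'}(\Aut_M(P))$ and $O^{p'}(\Aut_L(P))$ agree, and
$O^{p'}(\calf(M))=O^{p'}(\calf(L))$. In any fusion system, strongly closed
subgroups are $*$-closed, and $*$-closed subgroups are normal in $T$.

\begin{Lem}\label{l:star}
Let $M=M_1\times\cdots\times M_k$ be a product of basic groups, with Sylow
$p$-subgroup $T=T_1\times\cdots\times T_k$. Then each nontrivial $*$-closed
subgroup of $T$ contains some $T_i$. Thus the $T_i$ are the minimal
nontrivial $*$-closed subgroups.
\end{Lem}

\begin{proof}
\step{Step 1}Assume that $k=1$ and that $M=L$ is finite and simple. Set
$\cale=\calf_T(L)$ and $\calc=O^{p'}(\cale)$. By the lists of Foote and of
Flores and Foote \cite{Fo,FF}, if $T$ had a proper nontrivial strongly closed
subgroup, then it would have a nontrivial abelian one. That subgroup would be
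normal in $\cale$, so there is none. Also, $\calc$ is simple by
\cite[Theorem A]{OR}.

Let $V$ be a minimal nontrivial $*$-closed subgroup. Let $\cale_*$ be the
subsystem generated by the groups $O^{p'}(\Aut_\cale(P))$. Then $\calc$ is
generated by $\cale_*$, together with those $\beta\in\Aut_\cale(T)$ whose
restriction to some centric subgroup lies in $\cale_*$ \cite[\S2]{OR}. Each
such $\beta$ sends $V\cap Z(T)\ne1$ into $V$, so $\beta(V)=V$ by minimality.
Thus $V$ is strongly closed in $\calc$.

Products of strongly closed subgroups are strongly closed
\cite[Theorem 2]{Asch}. So the product of the $\Aut_\cale(T)$-conjugates of
$V$ is strongly closed in $\cale$, and equals $T$. By minimality, $T$ is the
direct product of some of these conjugates. By \cite[Proposition 3.3]{AOV},
$\calc$ factors accordingly. Since $\calc$ is simple, $V=T$.

\step{Step 2}Assume only that $k=1$. We can take $M=L$, and write
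$L=\bigcup L_j$ and $T=\bigcup R_j$, where the $L_j$ form an increasing
sequence of finite simple groups with Sylow subgroups $R_j$. Since $T$ is
artinian, $\Omega_1(Z(R_j))=\Omega_1(Z(T))$ for large $j$.

If $O_p(\calf(L_j))\ne1$, then by \cite[Theorem A]{OR}, either
$R_j\nsg\calf(L_j)$, or $p=3$ and $L_j$ has type $G_2$. In both cases,
$\Omega_1(Z(R_j))$ is strongly closed. This can happen for only finitely many
$j$, since otherwise $\Omega_1(Z(T))$ would be normal in $\calf(L)$. If
$U\ne1$ is $*$-closed in $T$, then Step 1 now gives $U\cap R_j=R_j$ for large
$j$. So $U=T$.

\step{Step 3}In general, let $U$ be $*$-closed and contain no $T_i$. By Step
2, $U\cap T_i=1$ for all $i$. Let $U_i$ be the projection of $U$ to $T_i$.
Take $P\le T_i$, $\beta\in O^{p'}(\Aut_{M_i}(P))$, and $u\in U$ whose $i$-th
coordinate $u_i$ lies in $P$. Applying $\beta\times\Id$ to $u$ shows that
$u_i^{-1}\beta(u_i)\in U\cap T_i=1$. So $U_i$ is $*$-closed, and is central in
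$T_i$. As $T_i$ is nonabelian, $U_i=1$. Hence $U=1$.
\end{proof}

\begin{Prop}\label{p:basic}
The fusion system of each basic group is realized by a tight basic group
which is linear over $\overline\F_q$.
\end{Prop}

\begin{proof}
Let $M$ be basic, with socle $L$ and Sylow $p$-subgroup $T$.

\step{Case 1}Assume that $T$ is finite. By \cite[Theorem C]{BMOR} and
\cite[Lemma 2.19]{AOV}, $\calf(M)$ is realized by a finite group $H$ such
that $O_{p'}(H)=1$ and $\kappa_H$ is onto. By Lemma \ref{l:star}, each minimal
normal subgroup of $H$ contains $T$. The Sylow subgroups of its simple
factors are then $*$-closed, so there is only one factor. Thus $H$ is basic.

Choose $H$ as large as possible, among the groups with these properties and
with the same socle. Glauberman and Lynd \cite{GL} proved that
$\Ker(\kappa_H)$ has order prime to $p$ whenever $H$ is finite and
$O_{p'}(H)=1$. So the inverse image $H^+$ of this kernel in $\Aut(H)$ is basic,
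and $X_H\simeq X_{H^+}$. Since $H^+\nsg\Aut(H)$, the map $\kappa_{H^+}$ is onto.
Hence $H^+=H$, and $H$ is tight.

\step{Case 2}Assume that $T$ is infinite. Replace $L$ by the tight group
$\widehat L$ of Proposition \ref{p:model}, and then divide by the centralizer
of $\widehat L$, a finite $p'$-group. The resulting group $H$ is basic and
realizes $\calf(M)$. We regard $T$ as a Sylow subgroup of $H$. Let $A$ be its
maximal torus, and set $W=\Aut_{\widehat L}(A)$ and $W'=\Aut_H(A)$. The group
$H/\widehat L$ embeds in $\Out(\widehat L)\le N(W)/W$. Hence
\[ \Aut_{\widehat L}(T)=\{\beta\in\Aut_H(T)\mid\beta|_A\in W\}. \]
By Lemma \ref{l:refl}, this group is normalized by each automorphism of $T$
which preserves $\calf_T(H)$. Such automorphisms also permute the groups
$O^{p'}(\Aut_H(P))=O^{p'}(\Aut_{\widehat L}(P))$. So they preserve
$\calf_T(\widehat L)$ by (F1), and $H$ is tight by Proposition
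\ref{p:finite}.
\end{proof}

The next proof follows that of \cite[Theorem 3.7]{AOV}. Note that
automorphisms of a product of basic groups permute the factors. For they
permute the socles $L_i$, and $M_i$ is the centralizer of
$\prod_{j\ne i}L_j$.

\begin{Prop}\label{p:product}
Let $M_1,\dots,M_k$ be tight basic groups, linear over $\overline\F_q$, such
that $M_i\cong M_j$ whenever $\calf(M_i)\cong\calf(M_j)$. Then
$M=\prod M_i$ is tight.
\end{Prop}

\begin{proof}
Both $Z(M)$ and $Z(\calf(M))$ are trivial. Set $\call_i=\call^c_{T_i}(M_i)$
and $T_i^*=\prod_{j\ne i}T_j$, and fix $\alpha\in\Aut(\call^c_T(M))$. By Lemma
\ref{l:star}, $\alpha$ permutes the $T_i$. After composing with an
automorphism of $M$, we can assume that it leaves each $T_i$ invariant. Then
for $\psi\in\Mor(\call_i)$,
\[ \alpha(\psi,\Id_{T_i^*})=(\alpha_i(\psi),\delta(z_\psi))
\qquad\textup{for some }z_\psi\in Z(T_i^*). \]
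The map $\psi\mapsto z_\psi$ is a functor. It is trivial on the image of
$\delta$, and on automorphisms of order prime to $p$. By (F1), it is trivial.
So $\alpha$ restricts to $\prod\alpha_i$ on $\prod\call_i$, and $\kappa_M$ is
onto by \eqref{e:prod}.

Assume $[\beta]\in\Ker(\kappa_M)$ and $\beta(T)=T$. By (F3), $\beta$ leaves
each $T_i$ invariant, and hence each $M_i$. It induces the trivial class on
each factor $X_{M_i}$, and so it is inner.
\end{proof}

\subsection{The primes $2$ and $3$}

\begin{Prop}\label{p:small}
If $p\le3$ and $M$ is basic, then $O^{p'}(\calf(M))$ is realizable.
\end{Prop}

\begin{proof}
We can assume that $M=L$ is simple. If its Sylow subgroups are finite, then
$\calf(L)$ is the fusion system of a finite simple group, and
\cite[Theorem A]{OR} applies. Otherwise, we can take for $L$ the group $L^*$
in the proof of Proposition \ref{p:model}.

Let $\call$ be the centric linking system of $\til L$. By Lemma
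\ref{l:Q}(b), $\pi_1|\call|$ maps onto $\pi_1|\call^c_{\calf(L)}|$. So
$O^{p'}(\calf(L))=\calf(L)$ if each homomorphism $\theta$ from $\pi_1|\call|$
to a finite $p'$-group is trivial. By (F1), the image of $\theta$ is the image
of $\Aut_\call(T)$, where $T$ is the Sylow subgroup of $\til L$. The maximal
torus $A\le T$ is centric, and $\theta$ induces a homomorphism on
$W=\Aut_\call(A)/A$ with the same image. It thus suffices to show that
$\theta$ kills all reflections. This is clear if $p=2$.

Now assume $p=3$, so that $q=2$. Type $G_2$ does not occur, since the center
of its Sylow $3$-subgroup is strongly closed. Assume first that the type is
not $B_n$ or $C_n$. Up to automorphisms of $\til L$, each reflection then
comes from a subgroup $J$ of the following form. In the untwisted types,
$J\cong SL_3(K)$ belongs to a subsystem $A_2$ of long roots. In type
${}^2F_4$, $J\cong SU_3(K/K_2)$ is the centralizer of an element of order $3$
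\cite[\S4.7]{GLS}.

Let $E\le J$ be the extraspecial group of order $27$ generated by
$\textup{diag}(1,\omega,\omega^2)$ and a cyclic permutation matrix. Then
$N_J(E)/E\cong SL_2(3)$. Also, $C_{\til L}(E)=C_{\til L}(J)$. This is clear for
${}^2F_4$. In the other cases, the roots trivial on $Z(J)$ are those in the
subsystem $A_2$ and those orthogonal to it. So the connected group
$C_{\mathbf G}(Z(J))$ is the product of the algebraic group $SL_3$ with its
centralizer, and the equality follows since $E$ is irreducible.

Let $R$ be a Sylow $3$-subgroup of $C_{\til L}(J)$ which contains $C_A(J)$.
Then $ER$ is $3$-centric. The $3$-group $(A\cap J)ER$ contains $A$, and we can
assume that it lies in $T$. Let $s\in J$ be the permutation matrix of a
transposition. It normalizes $ER$, $(A\cap J)ER$ and $A$, and acts on $A$ as
the given reflection. So its three classes in $\call$ have the same image
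under $\theta$. This image is trivial, since $s\in N_J(E)$ and $N_J(E)$ is
generated by $3$-elements.

Finally, for types $B_n$ and $C_n$, we have $L=Sp_{2n}(K)$ with $n\ge3$. The
inclusion of $O^+_{2n}(K)$ in $L$ is a mod $3$ equivalence, since both
cohomology rings are $H^*(A;\F_3)^W$. So $\Omega^+_{2n}(K)$ realizes a
subsystem of index prime to $3$ in $\calf(L)$. By the case just treated, this
subsystem is $O^{3'}(\calf(L))$.
\end{proof}

\section{Tight realizations and the reduction theorem}\label{s:proofs}

\subsection{Proof of Theorem \ref{ThB}}

We start with fusion systems which have no nontrivial normal $p$-subgroup.

\begin{Prop}\label{p:core}
Let $\calf$ be realizable, with $O_p(\calf)=1$. Then $\calf$ is realized by a
tight group $G$ with a normal subgroup $M$ of finite index, such that $M$ is
tight, $M$ is a product of basic groups, and $C_G(M)=1$.
\end{Prop}

\begin{proof}
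Consider pairs $(G,M)$, where $G$ is a linear torsion group which realizes
$\calf$, and $M\nsg G$ has finite index and is a product of $k\ge0$ basic
groups. Such pairs exist. For by Lemma \ref{l:adm}(a), we can take $G$
admissible with $O_{p'}(G)=1$. Since also $O_p(G)=1$, the group $G^\circ$ is a
product of simple groups, and these are basic by Lemma \ref{l:control}(b).

Write $S$ for a Sylow $p$-subgroup of $G$, and set $T=S\cap M$. Choose the
pair so that $[S:T]$ is minimal, and subject to this, so that $|\Out_M(T)|$ is
maximal. This is possible since $S$ has only finitely many subgroups of finite
index, and each $\Out_\calf(T)$ is finite.

\step{Step 1}By Propositions \ref{p:basic} and \ref{p:product}, we can
replace $M$ by a tight product $M_1\times\cdots\times M_k$ of tight basic
groups. The group $C_G(M)$ is finite, and we can also divide by
$O_{p'}(C_G(M))$. Neither operation changes the two numbers above.

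Suppose that $C_G(M)\ne1$. A minimal normal subgroup of $G$ contained in it is
neither a $p$-group nor a $p'$-group. So it is a product of simple groups,
which are basic by Lemma \ref{l:control}(b). Adjoining it to $M$ lowers
$[S:T]$, a contradiction. Thus $C_G(M)=1$, and $G/M$ embeds in $\Out(X_M)$.

Set $\cale=\calf_T(M)$ and $T_i=T\cap M_i$, and fix
$\alpha\in\Aut(\call^c_S(G))$. By Proposition \ref{p:finite}, it remains to
show that $\alpha$ preserves $T$ and $\cale$.

\step{Step 2}Let $U$ be strongly closed in $\calf$, with $U\cap T=1$. Each
$u\in U$ centralizes $T$, and is the only one of its conjugates in $uT$. By
Lemma \ref{l:control}(c), it acts trivially on $X_M$, so $u\in M$. Thus
$U=1$.

For each $G$-orbit $I$ of factors of $M$, the group $T_I=\prod_{i\in I}T_i$ is
a minimal nontrivial strongly closed subgroup, by Lemma \ref{l:star}. The
same then holds for $\alpha(T_I)$. It meets $T$ nontrivially, and so lies in
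$T$. Hence $\alpha(T)=T$.

If $P\le T$ is fully normalized in $\calf$, then $O^{p'}(\Aut_\cale(P))$ is
the normal closure of $\Aut_T(P)$ in $\Aut_\calf(P)$. For other $P$, it is
obtained from this case by conjugation in $\calf$. So $\alpha$ permutes the
groups $O^{p'}(\Aut_\cale(P))$. By Lemma \ref{l:star}, it permutes the $T_i$.
By (F1), we need only show that it normalizes $\Aut_M(T)$.

\step{Step 3}Set $H=N_G(T)/C'_M(T)$. By Lemma \ref{l:pair}(a),
$C_H(T)=C_S(T)$. So $H$ is also the automorphism group of $TC_S(T)$ in
$\call^c_S(G)$, and $\alpha$ acts on $H$. Let $H_i\le H$ be the image of
$N_{M_i}(T_i)$, and define $H_i^+$ by
\[ H_i^+/T_i=O_{p'}\bigl(C_H(T_i^*)/T_i\bigr),
\qquad\textup{where}\quad\textstyle T_i^*=\prod_{j\ne i}T_j. \]
Then $H_i^+\cap\prod_jH_j=H_i$, and both $H$ and $\alpha$ permute the groups
$H_i^+$. We claim that $H_i^+=H_i$.

The image $\Gamma_i$ of $H_i^+$ in $G/M$ is a $p'$-group. Each of its elements
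is represented by an element of order prime to $p$ which centralizes $T_j$
for all $j\ne i$. By Lemma \ref{l:p'}, and since $M_j$ is tight, this
representative acts on $M_j$ as an inner automorphism. Let $M_i^+$ consist
of the elements of $G$ which lie over $\Gamma_i$ and centralize all $M_j$ for
$j\ne i$. It follows that $M_i^+/M_i\cong\Gamma_i$.

Since $C_G(M)=1$, the groups $M_i^+$ generate their direct product $M^+$, and
each acts faithfully on its socle. They are basic by Lemma \ref{l:star}. Also,
$M^+\nsg G$. As $M^+/M$ is a $p'$-group and $C_G(T)M/M$ is a $p$-group,
\[ |\Out_{M^+}(T)|=|\Out_M(T)|\cdot|M^+/M|. \]
So $M^+=M$ by the choice of $(G,M)$, and the claim follows. Thus $\alpha$
permutes the $H_i$, and normalizes $\Aut_M(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
Let $G$ realize $\calf$, and set $Q=O_p(\calf)$. After passing to $N_G(Q)$ and
applying Lemma \ref{l:adm}(a), we can assume that $G$ is admissible and
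$Q\nsg G$. Set $N=QC_G(Q)$. It has finite index, so $\Gamma=N/Q$ is
admissible.

Define $R$ by $R/Q=O_p(\calf(\Gamma))$. By Lemma \ref{l:control}(a), the map
$BN_\Gamma(R/Q)\to B\Gamma$ is a mod $p$ equivalence. Since $N$ acts trivially
on $H_*(Q;\F_p)$, so is $BN_N(R)\to BN$. Hence $R\le O_p(\calf(N))\le Q$ by
Lemma \ref{l:control}(a,b). Thus $O_p(\calf(\Gamma))=1$.

By Proposition \ref{p:core}, there is a tight admissible group $\Gamma^*$ with
$X_{\Gamma^*}\simeq X_\Gamma$. Pull the fibration $X_Q\to X_N\to X_\Gamma$ back
to $B\Gamma^*$, and apply Lemma \ref{l:lift}(a). We get a group
$N^*=QC_{N^*}(Q)$ with $N^*/Q\cong\Gamma^*$, and an equivalence
$X_{N^*}\simeq X_N$ which is compatible with the maps from $BQ$. The group
$N^*$ is admissible by Lemma \ref{l:adm}(b), and tight by Proposition
\ref{p:normal}.

Let $G^*$ be obtained from $G$ by replacing $N$ by $N^*$. Then
$Q=O_p(N^*)\nsg G^*$. Also, $Q=O_p(\calf(G^*))$, since
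$\calf(G^*)\cong\calf$ and a discrete $p$-toral group is not isomorphic to a
proper subgroup of itself.

Assume that $x\in G^*/N^*\cong G/N$ acts on $Q$, within $G^*$, by inner
automorphisms. Then its action on $X_N$ fixes the homotopy class of
$BQ\to X_N$. By (F3), it acts on $Q$ within $G$ by elements of
$\Aut_N(Q)=\Inn(Q)$, and so $x=1$. This shows that $N^*=QC_{G^*}(Q)$.

Hence $C_{G^*}(N^*)\le N^*$, and $\calf(N^*)=N_{\calf(G^*)}^{\Inn(Q)}(Q)$ is
invariant under all fusion preserving automorphisms. So $G^*$ is tight by
Proposition \ref{p:finite}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CrC}]
\textbf{(a)} By Theorem \ref{ThB}, we can assume that $N$ is tight. Let
$\Gamma$ be the covering group, and apply Lemma \ref{l:lift}(a) to the
fibrewise completion of $Y\to B\Gamma$.

\textbf{(b)} The classifying space of a $p$-compact group is that of its
fusion system \cite[Theorem 10.7]{BLO3}. Its fundamental group is a finite
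$p$-group, and its universal cover classifies the identity component. One
implication thus follows from (a). Conversely, the universal cover of $X_G$ is
$X_N$, where $N$ is the kernel of $G\to\pi_1(X_G)$.

\textbf{(c)} By \cite[Theorem B]{BLO7}, the fusion system of $H$ is
realizable. Its classifying space is $BH\pcom$ \cite[Theorem 9.10]{BLO3}, and
Theorem \ref{ThB} applies.
\end{proof}

\subsection{Proof of Theorem \ref{ThA}}

Let $\calf_0$ and $\Pi\ge\Pi^+\ge\Pi^\infty$ be as in Definition \ref{d:red}.
Set $Q=O_p(\calf)$ and $\calf^*=N_\calf^{\Inn(Q)}(Q)$.

\step{Step 1}Assume that $\red(\calf)$ or $\red^+(\calf)$ is realizable. Each
corresponds to a finite regular covering space of $|\call^c_{\calf_0}|$. So
$\calf_0$ is realizable by Corollary \ref{CrC}(a). Let $\Gamma$ be an
admissible group which realizes it.

By Lemma \ref{l:Q}(b), there is a fibration $X_Q\to B\calf^*\to X_\Gamma$ with
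trivial monodromy. Its pullback to $B\Gamma$ is mod $p$ equivalent to
$B\calf^*$. So $\calf^*$ is realizable, by Lemmas \ref{l:lift}(a) and
\ref{l:adm}(b). Then $\calf$ is realizable by Lemma \ref{l:Q}(a) and
Corollary \ref{CrC}(a), and is realized by a tight group by Theorem
\ref{ThB}. This proves (a), and one implication in each of (b) and (c).

\step{Step 2}Assume that $\calf$ is realizable. In the proof of Theorem
\ref{ThB}, we found a group $\Gamma=QC_G(Q)/Q$ which realizes $\calf_0$, and
showed that $O_p(\calf_0)=1$. Apply Proposition \ref{p:core} to $\calf_0$, and
let $M=\prod M_i$ be the normal subgroup which it provides. Set
$\cale_i=\calf_{T_i}(M_i)$ and $\calc_i=O^{p'}(\cale_i)$, and put
\[ \textstyle\Pi_\cale=\prod_i\pi_1|\call^c_{\cale_i}|
\qquad\textup{and}\qquad\Pi_\calc=\prod_i\pi_1|\call^c_{\calc_i}|. \]
By Lemma \ref{l:pair}(b) and \eqref{e:prod}, $\Pi_\cale$ is a normal subgroup
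of finite index in $\Pi$, and the corresponding covering space has
$p$-completion $X_M$. The subgroup $\Pi_\calc$ is the kernel of the largest
finite $p'$-quotient of $\Pi_\cale$. So it is normal of finite index in $\Pi$,
and has no nontrivial finite $p'$-quotient.

Nor does $\Pi_\calc$ have a quotient of order $p$. Otherwise, by Theorem
\ref{t:index}, some $T_i$ would have a subgroup of index $p$ which is
strongly closed in $\calc_i$, and hence $*$-closed. This is impossible by
Lemma \ref{l:star}, since $T_i$ is nonabelian.

Thus $\Pi_\calc$ has no nontrivial finite $p$-solvable quotient, and
$\Pi_\calc\le\Pi^\infty$. The image of $\Pi_\cale$ in $\Pi/\Pi^\infty$ is then a
normal $p'$-subgroup, so $\Pi_\cale\le\Pi^+$. Hence
$|\call^c_{\red^+(\calf)}|$ has a finite regular covering space with
$p$-completion $X_M$. By Corollary \ref{CrC}(a), $\red^+(\calf)$ is
realizable. This proves (b).

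\step{Step 3}Assume in addition that $p\le3$. Each $\calc_i$ is realizable by
Proposition \ref{p:small}. By its proof, the groups can all be chosen to be
linear over $\overline\F_q$, so $\prod\calc_i$ is realizable. Since
$\Pi_\calc\le\Pi^\infty$, the space $\prod|\call^c_{\calc_i}|$ is equivalent to
a finite regular covering space of $|\call^c_{\red(\calf)}|$. So
$\red(\calf)$ is realizable by Corollary \ref{CrC}(a). This proves (c).
\qed

\section{Examples}\label{s:ex}

Let $p=2$, so that $K$ is the quadratic closure of $\F_3$. The groups
$PSL_2(K)$ and $G_2(K)$ have no diagonal outer automorphisms. By the proof of
Proposition \ref{p:model}, they are tight, and they realize the fusion systems
of the Lie groups $SO(3)$ and $G_2$. For $SO(3)$, the map $\kappa$ is the
isomorphism $\textup{Gal}(K/\F_3)\cong\Z_2^\times/\{\pm1\}$. For $G_2$, the
exceptional graph automorphism supplies a square root of the Adams operation
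of degree $3$.

Now let $p\ge5$. Let $\ell$ be a prime of multiplicative order $p-1$ modulo
$p$, and let $\calf$ be the fusion system of $PSL_n(\ell)$ for
$n\ge p(p-1)$. By \cite{Ruiz} (see also \cite[Theorem A]{OR}),
$\red(\calf)=O^{p'}(\calf)$ is simple and is not realizable. Here
$\Pi/\Pi^\infty$ is a $p'$-group, so $\red^+(\calf)=\calf$. Thus the bound on
$p$ in Theorem \ref{ThA}(c) is sharp, and $\red^+(\calf)$ cannot be replaced by
$\red(\calf)$ in Theorem \ref{ThA}(b).

\end{document}
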